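\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, mathtools, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\thick}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Sec}{Sec}
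\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Secant cubics and conifold transitions]
{Limits of Kuznetsov components at secant cubics and noncommutative conifold transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When smooth cubics degenerate to the secant variety of a Severi variety $S$, the limit mixed Hodge structure is governed by a cubic section $V$ of $S$. We prove a categorical version of this statement for $\dim S>2$: the Kuznetsov components of the cubics fit into a proper family whose central fiber is an explicit Calabi--Yau subcategory of $\Db(V)$. For the Segre fourfold we obtain a conifold transition with three nodes from the bicubic Calabi--Yau threefold to the Kuznetsov component of the cubic sevenfold. The same construction connects a large class of Kuznetsov's Calabi--Yau categories, in every dimension, to Calabi--Yau manifolds.
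\end{abstract}

\maketitle

\vspace*{6pt}\tableofcontents

\section{Introduction}

The \emph{Kuznetsov component} of a smooth cubic hypersurface $i\colon X\hookrightarrow\PP^{m+1}$ is the category
\begin{equation}\label{eq:Ku}
\Ku(X)=\{E\in \Db(X)\mid i_*E\in\langle\OO(-2),\OO(-1),\OO\rangle\}.
\end{equation}
It is the categorical counterpart of the primitive cohomology. If $3$ divides $m+2$, it is a Calabi--Yau category of dimension $\frac{m+2}{3}$; see~\cite{Kuz}. A degeneration of cubics has a limit mixed Hodge structure, and it is natural to look for a limit category that accounts for it.

A basic test is a pencil $X_t=\{F+tG=0\}$ in which $X_0$ is the secant variety of a \emph{Severi variety} $S$. For the Veronese surface, B.~Hassett~\cite{Has} and R.~Laza~\cite{Laza} showed that the limit Hodge structure comes from a K3 surface of degree two. The other Severi varieties~\cite{Zak} have dimension $2a$, where $m=3a+1$:
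\begin{enumerate}
\item $a=2$, the Segre fourfold $\PP^2\times\PP^2\subset\PP^8$, with $F$ the determinant;
\item $a=4$, the Grassmannian $\mathrm{Gr}(2,6)\subset\PP^{14}$, with $F$ the Pfaffian;
\item $a=8$, the Cayley plane $\mathbb{OP}^2\subset\PP^{26}$, with $F$ the Cartan cubic.
\end{enumerate}
In these cases R.~Lyu and Z.~Zheng~\cite{LZ} proved that the nilpotent monodromy has rank one, and that $\mathrm{Gr}^W_m\rH^m_{\lim}$ is the middle cohomology of $V=S\cap\{G=0\}$. The Kuznetsov component of $X_0$ cannot explain this result, because it does not depend on $G$. The purpose of this paper is to construct a limit category out of $V$.

By a \emph{proper family} we mean a dg algebra $\cA$ over $\CC[t]$ with torsion-free terms, whose total cohomology is a finitely generated $\CC[t]$-module. Its fibers are the categories $\Perf(\cA_c)$, where $\cA_c=\cA/(t-c)$.

\begin{theorem}(cf. Theorem~\ref{thm:severi})\label{main-1}
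Let $S\subset\PP^{m+1}$ be a Severi variety with $\dim S>2$, and suppose that the divisor $i\colon V\hookrightarrow S$ is smooth. There is a proper family whose fiber at $c\neq0$ is $\Ku(X_c)$ whenever $X_c$ is smooth, and whose central fiber is
\[
\{E\in\Db(V)\mid i_*E\in\langle\OO_S(-2),\OO_S(-1),\OO_S\rangle\}.
\]
The central fiber is a Calabi--Yau category of dimension $\frac{m+2}{3}$.
\end{theorem}

Thus the limit is given by the formula~\eqref{eq:Ku} itself, with the pair $X\subset\PP^{m+1}$ replaced by $V\subset S$.

For $m=7$ this bears on the connectedness problem for Calabi--Yau threefolds. M.~Reid~\cite{Reid} proposed to connect them by conifold transitions, passing through non-K\"ahler threefolds with $b_2=0$. The Kuznetsov component of a cubic sevenfold is an algebraic object with the Hochschild homology of such a threefold, namely $(h^{1,1},h^{2,1})=(0,84)$. In particular it is not a deformation of the derived category of a projective Calabi--Yau threefold~\cite[\S5]{IM}. A.~Kuznetsov and A.~Perry~\cite[Thm.~6.11, Question~6.14]{KP} found a conifold transition between a noncommutative and a geometric Calabi--Yau threefold, and asked whether every noncommutative Calabi--Yau threefold can be joined to a geometric one by degenerations and crepant resolutions. For cubic sevenfolds such a connection is provided by cubics singular along a line~\cite{FK,Liu}; see also~\cite{AP} for the physical picture. As Kuznetsov and Perry point out, the known degenerations are worse than nodal. A refinement of Theorem~\ref{main-1} gives a nodal one.

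\begin{theorem}(cf. Theorem~\ref{thm:conifold})\label{main-2}
Let $V\subset\PP^2\times\PP^2$ be a smooth bicubic threefold. The bundles
\[
\Sigma_0=\OO_V(-1,1),\qquad \Sigma_1=(\OO\boxtimes T_{\PP^2}(-1))|_V,\qquad \Sigma_2=\OO_V(1,0)
\]
are pairwise orthogonal spherical objects. Their orthogonal $\KK\subset\Db(V)$ is the central fiber of a proper family whose general fiber is the Kuznetsov component of a smooth cubic sevenfold. Moreover, $\KK^\perp=\langle\Sigma_0,\Sigma_1,\Sigma_2\rangle$.
\end{theorem}

The objects $\Sigma_i$ play the role of the contracted $(-1,-1)$-curves. Their classes satisfy exactly one relation, which matches the rank one monodromy in~\cite{LZ}; see Remark~\ref{rem:hodge}.

The construction also applies to Calabi--Yau categories of divisors in other Fano manifolds. Let $M$ be a smooth projective variety with $\OO(1)$ very ample and $\omega_M=\OO(-r)$. We call a vector bundle $\TT$ a \emph{Lefschetz bundle} if $\TT,\dots,\TT(r-1)$ generate the components of a semiorthogonal decomposition of $\Db(M)$, and $\Ext^{>0}(\TT,\TT(j))=0$ for all $j\geq0$. If $r=ke$, the Kuznetsov component of a smooth divisor of degree $e$ in $M$ is Calabi--Yau of dimension $\dim M+1-2k$; see~\cite{Kuz}.

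\begin{theorem}(cf. Theorem~\ref{thm:lefschetz})\label{main-3}
Suppose that $M$ has a Lefschetz bundle, that $r=ke$ with $k,e\geq2$, and that $\dim M\geq 2k$. Then the Kuznetsov components of divisors of degree $e$ in $M$ degenerate, in a proper family, to an explicit full subcategory of $\Db(V)$. Here $V\subset M$ is a smooth complete intersection of dimension $\dim M+1-2k$ with trivial canonical bundle.
\end{theorem}

This gives a positive answer to the question of Kuznetsov and Perry for these categories, with degenerations understood as proper families. The question in general remains open, and divisors of degree one are not covered. For $m=13,25$ we do not claim that the limit in Theorem~\ref{main-1} is nodal.

The families are constructed without semistable reduction. We look for a matrix factorization $\LL$ of $F$ whose endomorphism algebra has no odd cohomology. The connective truncation of this algebra deforms $\rH^0\End(\LL)$ to $\End(\LL)$, and the inverse of the periodicity element becomes the parameter $t$. The truncation appears in M.~Booth's work~\cite{Booth} on derived contraction algebras. The geometric input, proved in Section~\ref{sec:end}, is that each secant cubic has such a factorization, with $\rH^0\End(\LL)$ the homogeneous coordinate ring of $S$.

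\section{Matrix factorizations}\label{sec:mf}

In this section we fix conventions and compare matrix factorizations with sheaves on a divisor. The comparison is a form of Orlov's theorem~\cite{Orlov}, and its proof follows the window argument of E.~Segal~\cite{Segal}.

\subsection{Graded factorizations}
Fix an integer $e\geq2$. Let $P=\CC[x_1,\dots,x_N]$ and $\mm=(x_1,\dots,x_N)$. Our modules have a cohomological degree and a weight, and $M(j)_w=M_{w+j}$. The $x_i$ have bidegree $(0,1)$, and $u,v$ denote variables of bidegree $(2,-e)$. The \emph{charge} of an element of bidegree $(p,w)$ is $p+2w/e$, so $u$ and $v$ have charge zero. By a \emph{$P$-algebra} we mean an algebra $\Lambda$ in degree zero and nonnegative weights, finite over a central image of $P$.

Let $H\in P_e$, possibly zero. An object of $\mf(\Lambda,H)$ is a module $M=M^\circ[v^{\pm1}]$, where $M^\circ$ is a finitely generated projective bigraded right $\Lambda$-module, together with a $\Lambda[v^{\pm1}]$-linear map $\delta$ of bidegree $(1,0)$ such that $\delta^2=vH$. We write $\Hom(M,M')$ for the complex of all $\Lambda[v^{\pm1}]$-linear maps. Its part of weight zero is the morphism complex in $\mf(\Lambda,H)$. We use the same symbol for a dg category and its homotopy category. Multiplication by $v$ gives
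\begin{equation}\label{eq:period}
M(e)\cong M[2].
\end{equation}

Tensor products of factorizations are taken over $P[v^{\pm1}]$, and they add the potentials. A factorization over $P$ is \emph{minimal} if $\delta$ vanishes modulo $\mm$. An object is \emph{supported at the origin} if a power of each $x_i$ is null-homotopic on it. These objects form a subcategory $\mf_0(\Lambda,H)$. Finally, $\thick{M}$ denotes the thick subcategory generated by all the twists $M(j)$.

\subsection{Factorizations and divisors}
Let $S\subset\PP^{N-1}$ be a smooth projective variety, and let $i\colon V\hookrightarrow S$ be a smooth divisor cut out by $G\in P_e$. Put $\OO_S[v]=\bigoplus_{j\geq0}\OO_S(je)v^j$, with $v$ in degree two.

\begin{theorem}[\cite{Isik,Ship}]\label{thm:isik}
The functor $E\mapsto i_*E\otimes\OO_S[v]$ is an equivalence from $\Db(V)$ to the derived category of coherent graded factorizations of $vG$ over $\OO_S[v]$.
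\end{theorem}

Under this equivalence, derived restriction to $v=0$ is the functor $i_*$. Now let $\TT$ be a vector bundle on $S$ such that
\begin{equation}\label{eq:window}
\Hom(\TT,\TT(j))=0\ \text{ for } j<0,\qquad \Ext^{>0}(\TT,\TT(j))=0\ \text{ for } j>-e.
\end{equation}
Let $\WW_\TT\subset\Db(S)$ be the thick subcategory generated by $\TT(j)$ for $-e<j\leq0$. By~\eqref{eq:window} it is the homotopy category of bounded complexes of sums of summands of these bundles. We set
\[
\Lambda_\TT=\bigoplus_j\Hom(\TT,\TT(j)),\qquad
\KK(V,\TT)=\{E\in\Db(V)\mid i_*E\in\WW_\TT\}.
\]

\begin{proposition}\label{prop:window}
There is an equivalence $\mf(\Lambda_\TT,G)\cong\KK(V,\TT)$. In particular $\mf(\Lambda_\TT,G)$ is idempotent complete, and all its objects are supported at the origin.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_\TT$. By~\eqref{eq:period} we may assume that each $M^\circ$ is a sum of shifts of summands of $\Lambda(j)$ with $-e<j\leq0$. The entries of a map of weight zero between such modules lie in spaces $\Lambda_{w+le}v^l$ with $|w|<e$. These vanish for $l<0$. So replacing $\Lambda(j)$ by $\TT(j)$ defines a functor to factorizations over $\OO_S[v]$. The sheaves $\mathcal Hom(\TT,\TT(w+le))$ have no higher cohomology for $l\geq0$, hence the functor is fully faithful. By Theorem~\ref{thm:isik} its image lies in $\KK(V,\TT)$.

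Conversely, let $E\in\KK(V,\TT)$. Using the Koszul complex on high powers of the $x_i$, we represent $E$ by a bounded complex $I$ of coherent sheaves on $V$ with $\Ext^{>0}_S(\TT(j),I^p)=0$ for all $j\leq0$ and all $p$. Choose a quasi-isomorphism $T\to i_*I$, where $T$ is a complex as in the description of $\WW_\TT$. Let $(C,D_0)$ be its cone. The complexes $\Hom^\bullet(T,C(le))$ are acyclic for $l\geq0$.

We deform $D_0$ to an operator $D$ on $C\otimes\OO_S[v]$ which agrees with $D_0$ on $I$ and has square $vG$. Suppose that $D^2\equiv vG+v^lo$ modulo $v^{l+1}$, where $l\geq1$. Then $o$ commutes with $D_0$, and it vanishes on $I$ because $G$ does. So $o$ is a cocycle in $\Hom^\bullet(T[1],C(le))$, and hence the coboundary of some $h$. We replace $D$ by $D-v^lh$ and continue. The process stops because $C$ is bounded.

The resulting factorization is acyclic modulo $v$. It is therefore zero in the derived category, as $i_*$ is conservative. Thus $I\otimes\OO_S[v]$ is isomorphic to a factorization with underlying module $T\otimes\OO_S[v]$, which proves essential surjectivity.

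The subcategory $\KK(V,\TT)$ is thick. Since $V$ is smooth, the cohomology of $\Hom(M,M)$ is finitely generated over $\CC[v^{\pm1}]$. Its charges are then bounded, so the $x_i$ act nilpotently on it.
\end{proof}

For $S=\PP^{m+1}$, $\TT=\OO$ and $e=3$, this describes the category~\eqref{eq:Ku}.

\section{Degenerations of Kuznetsov components}\label{sec:deg}

\subsection{Split generators}
A family given by a dg algebra only sees the objects split-generated by one factorization. Over a regular ring the Koszul factorization generates everything supported at the origin~\cite{Dyck}. We need an analogue over singular algebras.

\begin{definition}
A $P$-algebra $\Lambda$ has \emph{slow growth} if every finitely generated graded module has a resolution $F_\bullet$ by finitely generated projectives such that $F_j$ is generated in weights $\leq sj+b$, for some constants $s<e/2$ and $b$.
\end{definition}

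\begin{example}\label{ex:slow}
The following algebras have slow growth.
\begin{enumerate}
\item Algebras over which every finitely generated graded module has finite projective dimension.
\item Quotients of the algebras in (1) by a regular sequence of elements of $P$ of weights $<e$. The Shamash--Eisenbud resolution~\cite[\S7]{Eis} gives $s=(e-1)/2$.
\item Commutative Koszul algebras, if $e\geq3$. Finitely generated modules over them have finite regularity~\cite{AE}, so one can take $s=1$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:perfect}
Suppose that $\Lambda$ has slow growth, and let $C\in\mf_0(\Lambda,0)$. Then $C$ is a K-projective dg module over $\Lambda[v^{\pm1}]$, and $C\in\thick{\Lambda[v^{\pm1}]}$.
\end{lemma}

\begin{proof}
For a dg module $X$, let $\mathbf pX\to X$ be a K-projective resolution. We claim that
\begin{equation}\label{eq:res}
\Hom(C,\mathbf pX)\longrightarrow\Hom(C,X)
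\end{equation}
is a quasi-isomorphism for $X=L[v^{\pm1}]$, where $L$ is a finitely generated graded $\Lambda$-module.

Take a resolution $F_\bullet$ of $L$ as in the definition, with $s\geq0$, and let $\Omega^j$ be its syzygies. The sequences $0\to\Omega^{j+1}\to F_j\to\Omega^j\to0$ show by induction that the local cohomology $\rH^*_\mm(\Omega^j)$ lies in weights $\leq sj+b'$, for a constant $b'$. The functor $\Hom(C,-)$ is exact, and its values become acyclic after inverting any $x_i$. By the \v Cech complex, the cohomology of $\Hom(C,\Omega^j[v^{\pm1}])$ is thus filtered by subquotients of
\[
\Hom(C,\rH^p_\mm(\Omega^j)[v^{\pm1}])[-p],\qquad 0\leq p\leq N.
\]
Hence the cohomology of $\Hom(C,\Omega^j[v^{\pm1}])[j]$ has charge at most $b''+(2s/e-1)j$. In any fixed bidegree it vanishes for $j\gg0$. The cone of $F_{<j}\to L$ is quasi-isomorphic to $\Omega^j[j]$, and $\mathbf pX$ is the union of the complexes $F_{<j}[v^{\pm1}]$. This proves the claim.

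The module $C$ is an extension of its boundaries by its cycles, and these are finite sums of shifts of modules $L[v^{\pm1}]$. So~\eqref{eq:res} is a quasi-isomorphism for $X=C$. Thus $C$ is a homotopy retract of $\mathbf pC$, and is K-projective. Being finitely generated, it is compact in the derived category, which gives the last assertion.
\end{proof}

Let $\Kos$ be the Koszul complex of $x_1,\dots,x_N$ over $P[v^{\pm1}]$.

\begin{lemma}\label{lem:generator}
Let $M_0\in\mf(P,H)$ be minimal and nonzero.
\begin{enumerate}
\item The complex $\End(M_0)\otimes\Kos$ is homotopy equivalent to a nonzero finite sum of shifts and twists of $\Kos$.
\item If $\Lambda$ has slow growth, then $\mf_0(\Lambda,H)\subset\thick{\Lambda\otimes_PM_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex in (1) is quasi-isomorphic to $\End(M_0)/\mm$, whose differential is zero. It is therefore quasi-isomorphic to a sum as stated, and both are K-projective by Lemma~\ref{lem:perfect}.

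An object $M\in\mf_0(\Lambda,H)$ is a summand of its tensor product with the Koszul complex on high powers of the $x_i$. Hence $M\in\thick{M\otimes\Kos}$. By (1) we get
\[
M\in\thick{C\otimes M_0},\qquad C=M\otimes M_0^\vee\otimes\Kos\in\mf_0(\Lambda,0).
\]
Now apply Lemma~\ref{lem:perfect} to $C$.
\end{proof}

\subsection{The proper family}
Let $F,G\in P_e$. For factorizations of $F$ we denote the periodicity variable by $u$.

\begin{proposition}\label{prop:family}
Let $\LL\in\mf(P,F)$ be minimal and nonzero, and let $\Gamma$ be a $P$-algebra of slow growth. Suppose that $\EE=\Gamma\otimes_P\End(\LL)$ has no cohomology in odd degrees, and that $\Lambda=\rH^0(\EE)$ is a $P$-algebra of slow growth. Then there is a proper family $\cA$ such that, up to idempotent completion,
\[
\Perf(\cA_c)\cong\mf_0(\Gamma,F+cG)\ \text{ for } c\neq0,\qquad \Perf(\cA_0)\cong\mf_0(\Lambda,G).
\]
\end{proposition}

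\begin{proof}
The truncation $B=\tau_{\leq0}\EE$ is a dg algebra over $P[\epsilon]$, where $\epsilon=u^{-1}$. We have $B[\epsilon^{-1}]=\EE$ and $\rH^*(B)=\Lambda[\epsilon]$. If $Z^p\subset\EE^p$ denotes the cocycles, then $B/\epsilon B$ is the complex
\[
\EE^{-2}/Z^{-2}\longrightarrow\EE^{-1}\longrightarrow Z^0.
\]
As $\rH^{-1}(\EE)=0$, the map $B/\epsilon B\to\Lambda$ is a quasi-isomorphism of dg algebras over $P$.

Write $G=\sum x_iG_i$, and consider the Koszul factorization
\[
K=P[v^{\pm1}]\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_N),\qquad
\delta=\sum x_i\,\partial/\partial\theta_i+v\sum G_i\theta_i .
\]
It is minimal, and $\theta_i$ is a null-homotopy for $x_i$. Put $\mathbf K=\bigoplus_{j=0}^{e-1}K(j)$, and define
\[
\cA=\bigl(B\otimes_P\End(\mathbf K)\bigr)_{\text{weight }0},\qquad t=\epsilon v .
\]
The element $t$ is central, closed and of bidegree $(0,0)$. The algebra $\cA$ embeds in $\EE\otimes_P\End(\mathbf K)$, which is free over $\CC[t^{\pm1}]$. So its terms are torsion-free.

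The complex $\End(\mathbf K)$ is a homotopy summand of $\End(\mathbf K)\otimes\Kos$. By Lemma~\ref{lem:generator}(1), the cohomology of $B\otimes_P\End(\mathbf K)$ is then a summand of a finite sum of shifts and twists of $\rH^*(B\otimes_P\Kos)$. This module is finitely generated over $P[\epsilon,v^{\pm1}]$ and is killed by $\mm$. Each of its weight components is therefore finitely generated over $\CC[t]$, and $\cA$ is proper.

Setting $t=c\neq0$ inverts $\epsilon$ and sets $v=cu$. Thus $\cA_c$ is the endomorphism algebra of $\Gamma\otimes_P(\LL\otimes\mathbf K)$ in $\mf(\Gamma,F+cG)$. Setting $t=0$ kills $\epsilon$. Since $\End(\mathbf K)$ has free terms over $P$, and the cone of $B/\epsilon B\to\Lambda$ is bounded, $\cA_0$ is quasi-isomorphic to the endomorphism algebra of $\Lambda\otimes_P\mathbf K$ in $\mf(\Lambda,G)$. Both objects are supported at the origin. They are split generators of the stated categories by~\eqref{eq:period} and Lemma~\ref{lem:generator}(2), applied to $M_0=\LL\otimes K$ and to $M_0=K$.
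\end{proof}

\subsection{Main statements}
Let $S\subset\PP^{m+1}$ be a Severi variety of dimension $2a>2$, and let $F$ be the equation of $\Sec(S)$. Here $e=3$ and $N=3a+3$. Since $S$ is a rational homogeneous space, its homogeneous coordinate ring $R$ is normal, Cohen--Macaulay and Koszul~\cite{InMe}. It has dimension $n=2a+1$. The index of $S$ is $3a/2$, so the canonical module of $R$ is $R(-3a/2)$. In particular $\OO_S$ satisfies~\eqref{eq:window}, and $\Lambda_{\OO_S}=R$.

\begin{theorem}\label{thm:severi}
Let $G$ be a cubic form cutting out a smooth divisor $V\subset S$, and let $X_c=\{F+cG=0\}$. There is a proper family $\cA$ such that
\begin{enumerate}
\item $\Perf(\cA_c)\cong\Ku(X_c)$ for every $c\neq0$ with $X_c$ smooth;
\item $\Perf(\cA_0)\cong\KK(V,\OO_S)$, and this category has Serre functor $[a+1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:end} we exhibit a minimal factorization $\LL$ of $F$ such that $\End(\LL)$ has no odd cohomology and $\rH^0\End(\LL)=R$. Both $P$ and $R$ have slow growth by Example~\ref{ex:slow}. So Proposition~\ref{prop:family} applies with $\Gamma=P$, and Proposition~\ref{prop:window} identifies the fibers.

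Let $M,M'\in\mf(R,G)$. The complex $\Hom(M,M')$ has free terms over $R$ and $\mm$-torsion cohomology. It is therefore naturally quasi-isomorphic to
\[
\Hom(M,M')\otimes_R\rH^n_\mm(R)[-n].
\]
By local duality its graded dual is $\Hom(M',M)(-3a/2)[n]$. Since $a$ is even, \eqref{eq:period} identifies the functor $(-3a/2)[n]$ with $[a+1]$.
\end{proof}

Now let $M\subset\PP^{N-1}$ have a Lefschetz bundle $\TT$, with $\omega_M=\OO(-ke)$. For a smooth divisor $X\subset M$ of degree $e$, the Kuznetsov component is the right orthogonal to the bundles $\TT(j)|_X$ with $1\leq j\leq(k-1)e$. By adjunction it equals $\KK(X,\TT)$.

\begin{theorem}\label{thm:lefschetz}
Assume that $k,e\geq2$ and $\dim M\geq2k$. Choose general forms $y_1,\dots,y_{k-1}\in P_1$, $g_1,\dots,g_{k-1}\in P_{e-1}$ and $G\in P_e$. Put
\begin{gather*}
S=M\cap\{y_i=g_i=0\text{ for all }i\},\qquad V=S\cap\{G=0\},\\
X_c=M\cap\bigl\{\textstyle\sum y_ig_i+cG=0\bigr\}.
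\end{gather*}
Then $V$ is smooth with $\omega_V\cong\OO_V$. There is a proper family with central fiber $\KK(V,\TT|_S)$, whose fiber at $c\neq0$ is $\Ku(X_c)$ whenever $X_c$ is smooth.
\end{theorem}

\begin{proof}
The first assertion follows from Bertini's theorem and adjunction. Let $\Gamma=\Lambda_\TT$. By hypothesis and Serre duality, $\TT$ satisfies~\eqref{eq:window} and $\Gamma$ is a Cohen--Macaulay $P$-module.

The bundle $\bigoplus_{j=0}^{ke-1}\TT(j)$ pulls back to a tilting bundle on the total space of $\omega_M$. This space is smooth and projective over an affine variety. So finitely generated modules over the endomorphism algebra have finite projective dimension~\cite[Thm.~7.6]{HVdB}. Graded modules over that algebra are the same as graded $\Gamma$-modules. Hence $\Gamma$ is as in Example~\ref{ex:slow}(1).

Let $\LL$ be the tensor product of the rank one factorizations $(y_i,g_i)$. Then $\End(\LL)$ is the periodic Koszul complex of the $y_i$ and $g_i$, which form a regular sequence on $\Gamma$. So $\Gamma\otimes_P\End(\LL)$ has no odd cohomology, and its $\rH^0$ is $\Lambda=\Gamma/(y_i,g_i)$. This algebra has slow growth by Example~\ref{ex:slow}(2). It is Cohen--Macaulay of dimension $\dim S+1$, so it equals $\Lambda_{\TT|_S}$, and the twists of $\mathcal End(\TT|_S)$ have no intermediate cohomology. As $\omega_S=\OO_S(-e)$, Serre duality gives~\eqref{eq:window} for $\TT|_S$. We conclude by Propositions~\ref{prop:family} and~\ref{prop:window}.
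\end{proof}

\begin{example}
The theorem applies to $\mathrm{LG}(3,6)$ and to the spinor tenfold, with $\TT=\OO\oplus\mathcal U^\vee$ for the tautological bundle $\mathcal U$. It also applies to $\PP^3\times\PP^3$, with $\TT=\bigoplus_{p=0}^3\OO(p,0)$. The quadric sections of these varieties have Calabi--Yau components of dimension three. For $M=\PP^{N-1}$ the variety $V$ is the one that appears in the categorical resolutions of Favero--Kelly~\cite{FK} and Tur\v cinovi\'c; see~\cite[\S1]{Liu}.
\end{example}

\section{Cohomology of endomorphism algebras}\label{sec:end}

This section supplies the factorizations needed for Theorems~\ref{main-1} and~\ref{main-2}. For the determinant the computation is known from the work of Buchweitz and Leuschke~\cite{BL}. The bundle that we use on the Cartan cubic was studied by Iliev and Manivel~\cite{IM}, who proved that its restriction to a general seven-dimensional linear section is rigid.

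Let $W=\CC^{3a+3}$, and let $\hat S\subset W$ be the cone over $S$. It has codimension $a+2$, and the Hessian of $F$ has rank $a+2$ along $\hat S\setminus0$. We define $\LL=(\varphi,\psi)$, with $\varphi$ linear and $\psi$ quadratic, as follows.
\begin{enumerate}
\item For $a=2$, $\varphi$ is the generic $3\times3$ matrix and $\psi$ is its adjugate. We also need the factorization $\LL'=(\psi^\intercal,\varphi^\intercal)$.
\item For $a=4$, $\varphi$ is the generic skew-symmetric $6\times6$ matrix and $\psi$ is its Pfaffian adjugate.
\item For $a=8$, $W$ is the exceptional Jordan algebra, with trace form $\langle\ ,\ \rangle$, adjoint $x^\#$, and $x\times y=(x+y)^\#-x^\#-y^\#$. We set
\[
\varphi_x(y)=x\times y,\qquad \psi_x(z)=x^\#\times z-\tfrac12\langle x,z\rangle x .
\]
Thus $\varphi$ is the Hessian of $F$. Differentiating $(x^\#)^\#=F(x)x$ gives
\[
x^\#\times(x\times y)=F(x)y+\langle x^\#,y\rangle x .
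\]
Since $\langle x,x\times y\rangle=2\langle x^\#,y\rangle$, we get $\psi\varphi=F$.
\end{enumerate}

\begin{proposition}\label{prop:end}
The algebra $\End(\LL)$ has no odd cohomology, and $\rH^0\End(\LL)=R$. For $a=2$ and a suitable grading of $\LL'$, the algebra $\End(\LL\oplus\LL')$ has no odd cohomology, and its $\rH^0$ is $\Lambda_\TT$ for $\TT=\OO(-1,0)\oplus\OO$.
\end{proposition}

We first work away from the origin. The partial derivatives of $F$ act null-homotopically, so the cohomology is supported on $\hat S$.

\begin{lemma}\label{lem:local}
On $W\setminus0$, the cohomology of $\End(\LL)$ is $\OO_{\hat S}[u^{\pm1}]\cdot\mathrm{id}$. The same holds for $\LL'$.
\end{lemma}

\begin{proof}
The matrices have sizes $3$, $6$ and $27$. At a point of $\hat S\setminus0$, for instance the idempotent $\mathrm{diag}(1,0,0)$, the ranks of $(\varphi,\psi)$ are $(1,0)$, $(2,0)$ and $(10,1)$. Set $u=1$ and pass to the local ring at this point. After removing a contractible summand, $\LL$ becomes a factorization $(L,\delta)$ with $\delta$ vanishing at the point. Its matrices have size $2^{a/2}$, so $\End(L)$ has rank $2^{a+2}$.

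Choose $a+2$ constant vector fields $\partial_i$ on whose span the Hessian is nondegenerate, and put $\gamma_i=\partial_i\delta$. Differentiating $\delta^2=F$ gives, with graded commutators,
\[
[\delta,\gamma_i]=\partial_iF,\qquad [\gamma_i,\gamma_j]+[\delta,\partial_i\partial_j\delta]=\partial_i\partial_jF .
\]
So at the point the $\gamma_i$ represent a nondegenerate Clifford algebra. This algebra is simple of dimension $2^{a+2}$. By Nakayama's lemma, the ordered monomials in the $\gamma_i$ form a basis of $\End(L)$. In this basis $\End(L)$ is the Koszul complex of the $\partial_iF$, which form a regular sequence generating the ideal of $\hat S$.
\end{proof}

\begin{lemma}\label{lem:rigid}
The two algebras in Proposition~\ref{prop:end} have no odd cohomology.
\end{lemma}

\begin{proof}
Let $A=P/(F)$ and $E=\coker\varphi$. Then $\rH^1\End(\LL)=\Ext^1_A(E,E)$. The module $E$ is maximal Cohen--Macaulay, and it is locally free on the smooth locus $U=\operatorname{Spec}A\setminus\hat S$. The complement of $U$ has codimension $a+1\geq3$. Hence $\Ext^1_A(E,E)$ embeds in $\rH^1(U,\mathcal End\,E)$.

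\textbf{The determinant.} Here $E|_U$ is a line bundle, and $\rH^1(U,\OO_U)=0$ by the depth of $A$ along $\hat S$. The same argument applies to $\End(\LL')$.

The odd cohomology of $\Hom(\LL,\LL')$ is the group of stable homomorphisms from $E$ to $E^\vee=\coker\varphi^\intercal$. This is the cokernel of
\[
E^\vee\otimes E^\vee\longrightarrow\rH^0(U,E^\vee\otimes E^\vee).
\]
Consider the smooth variety $Z=\{(x,[y])\in W\times\PP^2\mid \varphi_xy=0\}$. It contains $U$ with complement of codimension two, and $E^\vee|_U=\OO_{\PP^2}(1)|_U$. The Koszul resolution
\[
0\to\OO(-1)\to\OO^3\to\OO(1)^3\to\OO(2)\to\OO_Z(2)\to0
\]
on $W\times\PP^2$ shows that $\rH^0(Z,\OO(2))$ is generated over $P$ by quadrics in $y$. So the cokernel vanishes. Transposition gives the statement for $\Hom(\LL',\LL)$.

\textbf{The Pfaffian and the Cartan cubic.} We use the Gauss map $g\colon U\to S^\vee$ to the dual Severi variety; see~\cite[Ch.~IV]{Zak} or~\cite[\S3.2]{LZ}. It is affine, and equivariant for $SL_6$ or $E_6$. Its fiber is the complement of a nondegenerate quadric cone in a vector space $C$ of dimension $a+2$. A Levi subgroup of the stabilizer has a factor $\mathrm{Spin}(a+2)$, with vector representation $C$. The sheaf $g_*\mathcal End\,E$ is a union of homogeneous vector bundles. It suffices to show that $\rH^1$ vanishes for each of its irreducible subquotients.

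Let $\alpha$ be the simple root defining $S^\vee$, and let $\beta$ be the adjacent simple root of $\mathrm{Spin}(a+2)$. In both cases $\beta$ is a spinor node. Let $\lambda$ be the highest weight of an irreducible homogeneous bundle, with coefficients $\lambda_\alpha,\lambda_\beta$ at these nodes. By Bott's theorem~\cite{Bott}, the bundle has $\rH^1\neq0$ only if $\lambda-(\lambda_\alpha+1)\alpha$ is dominant. This requires $\lambda_\alpha\leq-2$ and $\lambda_\beta+\lambda_\alpha+1\geq0$, hence $\lambda_\beta\geq1$. We check that both spinor coefficients vanish for all the weights that occur.

Under $\mathrm{Spin}(a+2)$, the functions on the fiber decompose into spaces of harmonic polynomials, with highest weights $(l,0,\dots,0)$. For $a=4$ the bundle $E|_U$ is the pullback of the dual tautological bundle of rank two, on whose fiber $\mathrm{Spin}(6)$ acts trivially. So only these weights occur. For $a=8$, the dual of $E$ at $x\in C$ is the kernel of the Hessian, which is $x^\perp\subset C$; see~\cite[\S3.3]{IM}. Thus on the fiber $\mathcal End\,E$ is an equivariant summand of $C\otimes C\otimes\OO$. The weights that occur have the form $(l_1,l_2,l_3,0,0)$, and their spinor coefficients are zero.
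\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Let $\EE$ be either of the two algebras, and put $\Lambda=\rH^0(\EE)$. Let $\TT$ be $\OO_S$ or $\OO(-1,0)\oplus\OO$ accordingly. In both cases $\Lambda_\TT$ is Cohen--Macaulay of dimension $n=2a+1$; in the second this follows from the K\"unneth formula.

\textbf{Step 1.} We show that there is a surjection $\Lambda\to\Lambda_\TT$ with kernel of finite length. For $\End(\LL)$ this follows from Lemma~\ref{lem:local} and the projective normality of $S$.

For $a=2$ and $\zeta\in\CC^3$, the vector product satisfies
\[
\varphi\zeta\wedge\varphi w=\psi^\intercal(\zeta\wedge w).
\]
So the maps $\zeta\wedge-$ and $\varphi\zeta\wedge-$ form a morphism $\mu_\zeta\colon\LL\to\LL'$. We grade $\LL'$ so that it has bidegree $(0,0)$. At $\varphi=\mathrm{diag}(1,0,0)$ and $\zeta=(1,0,0)$, it induces an isomorphism of the minimal $2\times2$ parts, so it is a homotopy equivalence nearby. By homogeneity and Lemma~\ref{lem:local}, $\rH^0\Hom(\LL,\LL')$ defines an $SL_3\times SL_3$-equivariant line bundle on $S$, and $\rH^0\Hom(\LL',\LL)$ defines its inverse.

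The space of sections of this line bundle is irreducible and contains the three-dimensional space of the $\mu_\zeta$. Hence the line bundle is $\OO(1,0)$, after ordering the factors of $S$. The sheaf of algebras associated with $\Lambda$ is thus $\mathcal End\,\TT$, which gives the map $\Lambda\to\Lambda_\TT$. Its image contains $\rH^0(\OO(1,0))$ and, by transposition, $\rH^0(\OO(0,1))$. These generate the off-diagonal entries over $P$, so the map is surjective.

\textbf{Step 2.} We show that $\Lambda$ has no nonzero submodule of finite length. By Step~1, $\rH^p_\mm(\Lambda)$ vanishes for $p\neq0,n$. Consider the spectral sequence
\[
\rH^p_\mm(\rH^q\EE)\Rightarrow\rH^{p+q}_\mm(\EE).
\]
As $n$ is odd, Lemma~\ref{lem:rigid} shows that $\rH^n_\mm(\EE)$ is a quotient of $\rH^n_\mm(\Lambda)=\rH^n_\mm(\Lambda_\TT)$. On the other hand, $\EE$ is a self-dual complex of finite free $P$-modules. By local duality the graded dual of $\rH^n_\mm(\EE)$ is a twist of $\rH^{N-n}(\EE)$. This is a twist of $\Lambda$, because $N-n=a+2$ is even. So $\Lambda$ embeds in a twist of $\Ext_P^{a+2}(\Lambda_\TT,P)$, which is Cohen--Macaulay of positive dimension.
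\end{proof}

\section{A conifold transition to the cubic sevenfold}\label{sec:conifold}

Let $\pi\colon Y\to Y_0$ contract disjoint $(-1,-1)$-curves $C_i$ on a Calabi--Yau threefold. The sheaves $\OO_{C_i}(-1)$ are pairwise orthogonal spherical objects. Their orthogonal is $\pi^*\Perf(Y_0)$, and they generate the kernel of $\pi_*$; see~\cite{KS}. This suggests the following definition.

\begin{definition}
A \emph{conifold transition} from $\Db(Y)$ consists of pairwise orthogonal spherical objects $\Sigma_i\in\Db(Y)$ and a proper family with smooth general fiber, such that the central fiber is $\KK=\{\Sigma_i\}^\perp$, and $\KK^\perp$ is the thick subcategory generated by the $\Sigma_i$.
\end{definition}

In this section $S=\PP^2\times\PP^2$. We consider the bundles
\[
\TT=\OO(-1,0)\oplus\OO,\qquad \tilde\TT=\OO(-1,0)\oplus\OO\oplus\OO(1,0),
\]
both of which satisfy~\eqref{eq:window}, and
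\[
\mathcal R_0=\OO(-1,1),\qquad \mathcal R_1=\OO\boxtimes T_{\PP^2}(-1),\qquad \mathcal R_2=\OO(1,0).
\]

\begin{theorem}\label{thm:conifold}
Let $G$ be a cubic form cutting out a smooth divisor $V\subset S$, such that the general member of the pencil $X_c=\{\det+cG=0\}$ is smooth. There is a conifold transition from $\Db(V)$ with spherical objects $\Sigma_i=\mathcal R_i|_V$, whose fiber at $c\neq0$ is $\Ku(X_c)$ whenever $X_c$ is smooth.
\end{theorem}

Every smooth bicubic $V$ arises in this way. Indeed, a general cubic form with the given restriction to $S$ is smooth along $V$, and it is smooth elsewhere by Bertini's theorem.

\subsection{The spherical bundles}

\begin{lemma}\label{lem:spherical}
The $\mathcal R_i$ are pairwise orthogonal exceptional bundles, and
\[
\Db(S)=\langle\WW_\TT,\mathcal R_0,\mathcal R_1,\mathcal R_2\rangle .
\]
Consequently the $\Sigma_i$ are pairwise orthogonal spherical objects, and their orthogonal is $\KK(V,\TT)$.
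\end{lemma}

\begin{proof}
The category $\WW_\TT$ is generated by the line bundles of bidegrees
\[
(-3,-2),\ (-2,-2),\ (-2,-1),\ (-1,-1),\ (-1,0),\ (0,0).
\]
The orthogonality relations follow from the K\"unneth formula, because $\OO(-1)$, $\OO(-2)$, $\Omega^1(1)$ and $\Omega^1(-1)$ have no cohomology on $\PP^2$.

Three consecutive line bundles generate $\Db(\PP^2)$. So the category generated by the nine bundles contains all $\OO(p,0)$ and all $\OO(-1,q)$, and then all $\OO(p,-2)$. The Euler sequence for $\mathcal R_1$ gives $\OO(0,-1)$, and then all $\OO(p,-1)$. Hence the collection is full.

Since $V$ is anticanonical, there is a triangle
\[
\mathrm{RHom}_S(\mathcal R_i,\mathcal R_j\otimes\omega_S)\to\mathrm{RHom}_S(\mathcal R_i,\mathcal R_j)\to\mathrm{RHom}_V(\Sigma_i,\Sigma_j).
\]
By Serre duality the last term is $\CC\oplus\CC[-3]$ for $i=j$, and zero otherwise. The description of the orthogonal follows by adjunction.
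\end{proof}

\subsection{The central fiber}
Let $\Lambda$ be $\Lambda_\TT$ or $\Lambda_{\tilde\TT}$, and let $I$ be $\{-1,0\}$ or $\{-1,0,1\}$ accordingly. Let $\CC[\xi,\eta]$ be the bigraded Cox ring of $S$. A bigraded module $L$ over it defines a graded $\Lambda$-module $\bigoplus_{p\in I}\bigoplus_jL_{(j-p,j)}$, and this functor is exact. Denote by $N_l$ the image of $\CC[\xi,\eta](l,0)$. The $N_l$ with $l\in I$ are the indecomposable summands of $\Lambda$. The Koszul complexes in $\xi$ and in $\eta$ give exact sequences
\begin{align}
&0\to N_{l-3}\to N_{l-2}^3\to N_{l-1}^3\to N_l\to0, && l>\max I,\label{eq:kos1}\\
&0\to N_{l+3}(-3)\to N_{l+2}(-2)^3\to N_{l+1}(-1)^3\to N_l\to0, && l<\min I.\label{eq:kos2}
\end{align}
For $l=\max I$, the sequence~\eqref{eq:kos1} is exact except that its last map has a one-dimensional cokernel $\sigma$.

\begin{lemma}\label{lem:slow}
The algebras $\Lambda_\TT$ and $\Lambda_{\tilde\TT}$ have slow growth.
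\end{lemma}

\begin{proof}
We show that one can take $s=1$. A presentation of a finitely generated $\Lambda$-module lifts to $\CC[\xi,\eta]$. By Hilbert's syzygy theorem the module has a finite resolution by sums of twists of the $N_l$, so it suffices to treat these. By~\eqref{eq:kos1} and~\eqref{eq:kos2} we reduce to $-2\leq l\leq1$ for $\Lambda_\TT$, and to projective modules for $\Lambda_{\tilde\TT}$. For $\Lambda_\TT$, splicing~\eqref{eq:kos1} for $l=1$ with~\eqref{eq:kos2} for $l=-2$ gives periodic projective resolutions of $N_1$ and $N_{-2}$. Their weights increase by three every four steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conifold}]
By Proposition~\ref{prop:end} and Lemma~\ref{lem:slow}, Proposition~\ref{prop:family} applies to $\LL\oplus\LL'$ with $\Gamma=P$. By Proposition~\ref{prop:window} and Lemma~\ref{lem:spherical}, the resulting family has the stated fibers at $c\neq0$, and its central fiber is $\KK=\{\Sigma_i\}^\perp$. Let $\mathcal S$ be the thick subcategory generated by the $\Sigma_i$. Serre duality gives $\mathcal S\subset\KK^\perp$, and it remains to prove the converse.

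We have $\WW_{\tilde\TT}=\Db(S)$. So Proposition~\ref{prop:window} identifies $\Db(V)$ with $\mf(\Lambda_{\tilde\TT},G)$. By Lemmas~\ref{lem:generator} and~\ref{lem:slow}, this category is split-generated by the objects $N_l(j)\otimes_PK$ with $l\in\{-1,0,1\}$. Those with $l\neq1$ lie in $\KK$. Hence the objects $T_j=N_1(j)\otimes_PK$ split-generate the Verdier quotient $\mathcal Q=\Db(V)/\KK$.

Splicing the two Koszul complexes gives a projective resolution
\[
Q=\bigl[N_1(-3)\to N_0(-2)^3\to N_{-1}(-1)^3\to N_{-1}^3\to N_0^3\to N_1\bigr]
\]
of $\sigma$. Since $T_j(-3)[4]\cong T_j[2]$, we obtain triangles in $\mathcal Q$
\begin{equation}\label{eq:triangle}
T_j[2]\xrightarrow{\ y\ }T_j\longrightarrow Q(j)\otimes_PK .
\end{equation}

We claim that $Q(j)\otimes_PK\in\mathcal S$. This object represents the functor of maps to $\sigma(j)\otimes_PK$. The latter has zero differential, so it is a finite sum of shifts of modules $\sigma(l)[v^{\pm1}]$ with $-3<l\leq0$. Write $E\in\Db(V)$ as a factorization $M^\circ[v^{\pm1}]$, normalized as in the proof of Proposition~\ref{prop:window}. A map of weight zero to $\sigma(l)[v^{\pm1}]$ involves only $v^0$. So the functor depends only on the complex $(M^\circ,\delta|_{v=0})$, which is $i_*E$. The resulting cohomological functor on $\Db(S)$ is of finite type and vanishes on $\WW_\TT$. By~\cite{BK} it is represented by an object
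\[
D\in\WW_\TT^\perp=\langle\mathcal R_0,\mathcal R_1,\mathcal R_2\rangle\otimes\omega_S .
\]
Thus $Q(j)\otimes_PK\cong i^!D$. As $i^!(\mathcal R_i\otimes\omega_S)=\Sigma_i[-1]$, the claim follows.

Now let $E\in\KK^\perp$. Morphisms to objects of $\KK^\perp$ are the same in $\Db(V)$ and in $\mathcal Q$. A morphism $T_j[p]\to E$ in $\mathcal Q/\mathcal S$ is given by a map $f\colon T_j[p]\to E'$, where $E\to E'$ has cone in $\mathcal S$. We may take $E'\in\KK^\perp$. Then $\Hom(T_j[p+2l],E')=0$ for $l\gg0$, so $f\circ y^l=0$. But $y$ is invertible in $\mathcal Q/\mathcal S$, by~\eqref{eq:triangle} and the claim. Hence all morphisms from the split generators to $E$ vanish in $\mathcal Q/\mathcal S$, and $E$ is zero there. So $E$ is a summand in $\mathcal Q$ of an object of $\mathcal S$. Since $\KK^\perp\to\mathcal Q$ is fully faithful, we conclude that $E\in\mathcal S$.
\end{proof}

\begin{remark}\label{rem:hodge}
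Let $H_1,H_2$ be the hyperplane classes of $S$. The rank two bundles $\mathcal R_1$ and $\mathcal R_0\oplus\mathcal R_2$ have the same first Chern class. Their second Chern classes differ by $H_1^2-H_1H_2+H_2^2$, whose product with $H_1+H_2$ is zero. Therefore
\[
\mathrm{ch}(\Sigma_1)=\mathrm{ch}(\Sigma_0)+\mathrm{ch}(\Sigma_2)\quad\text{in }\rH^*(V,\mathbb Q),
\]
and this is the only relation. A geometric conifold transition with three nodes and one relation lowers $h^{1,1}$ by two, raises $h^{2,1}$ by one, and has nilpotent monodromy of rank one. These numbers agree with the passage from $(2,83)$ for the bicubic to $(0,84)$ for the cubic sevenfold, and with the limit mixed Hodge structure computed in~\cite{LZ}.
\end{remark}

\end{document}
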